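\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\dv}{div}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
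\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\begin{document}
\title{Morozov's theorem and its exceptions in characteristic $p>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field of characteristic $p>3$ such that $\g=\Lie(G)$ is simple. We determine all maximal subalgebras of $\g$ with nonzero radical. In type ${\rm E}_8$ with $p=5$ there are exactly four non-parabolic conjugacy classes. Two of them, of dimensions $30$ and $11$, are counterexamples to a conjecture of Premet. We also settle type ${\rm F}_4$ in characteristic $3$, and show that the Borel--Tits theorem holds for scheme-theoretic normalisers of nil subalgebras if and only if $p$ is not a torsion prime. The main tool is a fixed point theorem for group schemes, obtained by averaging in the vector building of $G$.
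\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Let $G$ be a simple algebraic $\Bbbk$-group with Lie algebra $\g$. Premet \cite[Theorem~1.1]{P} proved that if $p$ is very good for $G$, then every maximal subalgebra of $\g$ with nonzero radical is parabolic. This extends a theorem of Morozov on complex Lie algebras. For $p>3$ and $\g$ simple it leaves out one case, type ${\rm E}_8$ with $p=5$. There Premet found a maximal subalgebra $\mathfrak w$ of dimension $74$ with abelian radical. He conjectured that, up to conjugacy, the only non-parabolic maximal subalgebras with nonzero radical are $\mathfrak w$ and a toral centraliser of type ${\rm A}_4{\rm A}_4$; see \cite[Conjecture~4.3]{P}. We show that there are exactly two more classes. Below, $O(m;\underline 1)=\Bbbk[X_1,\dots,X_m]/(X_1^p,\dots,X_m^p)$ and $W(m;\underline 1)$ is its derivation algebra.

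\begin{theorem}\label{main}
Let $p>3$ and let $G$ be a simple algebraic $\Bbbk$-group, not of type ${\rm A}_{kp-1}$. A subalgebra $M$ of $\g$ with $\rad(M)\ne0$ is maximal if and only if either $M=\Lie(P)$ for a maximal parabolic subgroup $P$ of $G$, or $G$ has type ${\rm E}_8$, $p=5$, and $M$ is $G$-conjugate to one of the following:
\begin{itemize}
\item[(i)] the centraliser of type ${\rm A}_4{\rm A}_4$ of a toral element, of dimension $48$;
\item[(ii)] $\m_1=\mathfrak w$, of dimension $74$, an extension of $W(2;\underline 1)$ by an abelian ideal;
\item[(iii)] $\m_2$, of dimension $30$, a semidirect product of $\big(\fsl_2\otimes O(1;\underline 1)\big)\rtimes W(1;\underline 1)$ and a $10$-dimensional abelian ideal;
\item[(iv)] $\m_3\cong\fsl_3\ltimes\Bbbk^3$, of dimension $11$.
\end{itemize}
\end{theorem}

The subalgebras $\m_1,\m_2,\m_3$ are defined in (\ref{3.4}). They all come from a self-centralising abelian subalgebra $E$ of dimension $3$, which exhibits $\g$ as a deformation of the special Cartan type algebra $S(3;\underline 1)^{(1)}$. The elements spanning $E$ occur in \cite[\S4]{LMT}. A link with $S(3;\underline 1)^{(1)}$ was predicted in \cite[Remark~4.4]{P} in terms of the Weisfeiler filtration attached to $\mathfrak w$, and such filtrations are studied in Purslow's thesis \cite{Pu}. One may view $\m_3=\n_\g(E)$ as an infinitesimal counterpart of the exotic local subgroup $5^3.\SL_3(5)$ of \cite{CLSS}.

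The proof in \cite{P} runs through the classification of simple modular Lie algebras. Building on it, Premet and Stewart classified all maximal subalgebras of exceptional Lie algebras in good characteristic. They deduced an analogue of the Borel--Tits theorem \cite{BT} for Lie algebras of groups satisfying the standard hypotheses; see \cite[Corollary~1.3]{PS}. Jeannin \cite{Je} obtained a result of this kind for separably good primes under an infinitesimal saturation hypothesis. The series ${\rm A}$--${\rm D}$ had been treated much earlier by Ten \cite{Ten}. Our method gives a short proof of Premet's theorem which does not use the classification. It also yields the Borel--Tits property for group schemes, in the exact range where it holds.

\begin{theorem}\label{BTthm}
For a semisimple $\Bbbk$-group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $p$ is not a torsion prime for $G$;
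\item[(ii)] for every subalgebra $\fu$ of $\Lie(G)$ consisting of nilpotent elements, there is a parabolic subgroup $P$ which contains the scheme-theoretic normaliser of $\fu$ and satisfies $\fu\subseteq\Lie(R_u(P))$.
\end{itemize}
\end{theorem}

Our arguments apply to one further bad case. The $26$-dimensional subalgebra below is due to Purslow \cite[Theorem~4.3.2]{Pu}.

\begin{theorem}\label{F4thm}
Let $G$ be of type ${\rm F}_4$ and $p=3$. The maximal subalgebras of $\g$ with nonzero radical are the maximal parabolic subalgebras and the members of three further conjugacy classes. These are represented by a toral centraliser of type ${\rm A}_2\widetilde{\rm A}_2$, a $26$-dimensional extension of $W(2;\underline 1)$ by an abelian ideal, and a subalgebra isomorphic to $\fsl_3\ltimes\Bbbk^3$.
\end{theorem}

The difficulty throughout is that the normaliser of an ideal $A$ of $M$ need not be smooth, so it need not lie in the parabolic subgroup which instability theory attaches to $A$. We consider instead the variety of optimal cocharacters of the general \emph{elements} of $A$. If these elements have smooth centralisers, then this variety is stable under the normaliser, and so is the variety of midpoints of its general pairs. Iterating, we obtain a fixed point on a flag variety. Iterated means are a familiar device in spaces of non-positive curvature; see \cite{Stu}. It then remains to analyse a single nilpotent orbit.

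In bad characteristic we use the tables of nilpotent orbits in \cite{LS,St,UGA} and, for ${\rm E}_8$, the description of one centraliser in \cite[Theorem~4.2]{P}. Some of these results were obtained by computer. No new machine calculations are needed. The other bad cases with $p\le 3$ are not classified here; see (\ref{4.3}).

\section{Notation and preliminary results}
\subsection{}\label{2.1}
In this section $G$ is semisimple and $p$ is arbitrary. Varieties and subgroups are reduced, and group schemes are written in boldface. Thus $G_x$ is the reduced centraliser of $x\in\g$, while $\bC_G(x)$ and $\bN_G(V)$ are the scheme-theoretic centraliser of $x$ and normaliser of a subspace $V\subseteq\g$. The last two have Lie algebras $\g_x$ and $\n_\g(V)$. We call $x$ \emph{separable} if $\bC_G(x)$ is smooth, that is, if $\g_x=\Lie(G_x)$. The number of nilpotent orbits is finite, and for very good $p$ all elements are separable; see \cite[\S2]{Ja}. We put $\N_p=\{x\in\g\mid x^{[p]}=0\}$.

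A subalgebra is \emph{nil} if it consists of nilpotent elements of $\g$. A sum of nil ideals of a subalgebra $L$ is nil, and $\nil(L)$ denotes the largest one. A connected reductive group is \emph{standard} if $p$ is good for it, its derived group is simply connected, and its Lie algebra has a non-degenerate invariant symmetric form. We need the following special case of \cite[Lemma~2.2]{P}, which goes back to \cite{LMT}.

\begin{lemma}\label{borel}
Every nil subalgebra of the Lie algebra of a standard group lies in $\Lie(R_u(B))$ for some Borel subgroup $B$.
\end{lemma}

\subsection{}\label{2.2}
Let $\bH$ be a closed subgroup scheme of $G$. A subvariety $X$ of a $G$-variety is \emph{$\bH$-stable} if the action maps the scheme $\bH\times X$ into $X$. We shall use two facts. If $X$ is irreducible and $\bH$-stable and a $G$-orbit $\Omega$ meets $X$ densely, then $X\subseteq\overline\Omega$, so the scheme $X\cap\Omega$ is an open $\bH$-stable subvariety of $X$. If $f\colon X\to X'$ is an $\bH$-equivariant morphism of varieties, then $\overline{f(X)}$ is $\bH$-stable, since it is the scheme-theoretic image of $f$ and such images commute with flat base change.

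\subsection{}\label{2.3}
For a cocharacter $\lambda$ of $G$ let $\g=\bigoplus_i\g(\lambda,i)$ be the weight decomposition and $P(\lambda)$ the parabolic subgroup with Lie algebra $\g(\lambda,\ge0)$. Write $[\lambda]$ for the $P(\lambda)$-conjugacy class of $\lambda$, and $\B$ for the set of these classes. The group $P(\xi)$ and the spaces $\g(\xi,\ge i)$ are well defined for $\xi\in\B$, and we identify the $G$-orbit of $\xi$ with $G/P(\xi)$. Each maximal torus of $P(\xi)$ has exactly one cocharacter in the class $\xi$.

Given $\xi,\eta\in\B$, choose a maximal torus $T\subseteq P(\xi)\cap P(\eta)$, with root system $\Phi$, and representatives $\lambda,\mu\in X_*(T)$. Set
\[
\xi+\eta=[\lambda+\mu],\qquad \la\xi,\eta\ra=\sum_{\alpha\in\Phi}\alpha(\lambda)\alpha(\mu)\in\Z,\qquad \|\xi\|^2=\la\xi,\xi\ra .
\]
The scheme-theoretic intersection $P(\xi)\cap P(\eta)$ is smooth and is generated by $T$ and root subgroups, so it lies in $P(\lambda+\mu)$. Hence the definitions do not depend on $T$, and addition is a $G$-equivariant morphism on each $G$-orbit in $G/P(\xi)\times G/P(\eta)$.

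For a nonzero vector $v$ in a rational $G$-module let $m(v,[\lambda])$ be the least $\lambda$-weight occurring in $v$. Decomposing $v$ under a common torus gives
\begin{equation}\label{super}
m(v,\xi+\eta)\ge m(v,\xi)+m(v,\eta).
\end{equation}
Let $x\in\g$ be nonzero and nilpotent. By Kempf's theorem \cite{Ke}, the function $m(x,\xi)/\|\xi\|$ has a positive maximum, attained at a unique primitive class $\xi_x\in\B$. The members of this class are called \emph{optimal} for $x$. Uniqueness implies $G_x\subseteq P(\xi_x)$. We write $\p(x)=\Lie(P(\xi_x))$.

\begin{lemma}\label{concave}
{\rm (i)} $\la\xi+\eta,\zeta\ra\ge\la\xi,\zeta\ra+\la\eta,\zeta\ra$ for all $\xi,\eta,\zeta\in\B$.

{\rm (ii)} If $0\ne x\in\g$ and $m(x,\zeta)>0$, then $\la\xi_x,\zeta\ra>0$.
\end{lemma}
\begin{proof}
Let $v_j$ span the top exterior power of $\g(\zeta,\ge j)$. Computing in a common torus, we find $\la\xi,\zeta\ra=\sum_{j}m(v_j,\xi)$, where almost all terms vanish. So (i) follows from (\ref{super}).

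If $\la\xi_x,\zeta\ra\le0$, then $\|n\xi_x+\zeta\|^2\le n^2\|\xi_x\|^2+\|\zeta\|^2$ for $n>0$, whereas $m(x,n\xi_x+\zeta)\ge n\,m(x,\xi_x)+1$. For large $n$ this contradicts the optimality of $\xi_x$.
\end{proof}

\subsection{}\label{2.4}
We come to the fixed point theorem.

\begin{prop}\label{fixed}
Let $\bH$ be a closed subgroup scheme of $G$ and $X$ an irreducible closed $\bH$-stable subvariety of a $G$-orbit in $\B$. Suppose there is $\zeta\in\B$ with $\la\xi,\zeta\ra>0$ for all $\xi$ in a dense open subset of $X$. Then $\bH$ lies in a proper parabolic subgroup of $G$.
\end{prop}
\begin{proof}
(a) We define irreducible closed $\bH$-stable subvarieties $X_n$ of orbits in $\B$, starting with $X_0=X$. By the Bruhat decomposition some $G$-orbit $\Omega_n$ meets $X_n\times X_n$ densely. Let $X_{n+1}$ be the closure of the image of $(X_n\times X_n)\cap\Omega_n$ under addition. It is $\bH$-stable by (\ref{2.2}) and (\ref{2.3}). For $(\xi,\eta)\in\Omega_n$ put
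\[
s_n=4^{-n}\|\xi\|^2=4^{-n}\|\eta\|^2,\qquad c_n=4^{-n}\la\xi,\eta\ra .
\]
Then $c_n\le s_n$ and $s_{n+1}=(s_n+c_n)/2$. For general $(\xi_1,\xi_2,\eta_1,\eta_2)\in X_n^4$ the four pairs $(\xi_i,\eta_j)$ lie in $\Omega_n$, and $(\xi_1+\xi_2,\eta_1+\eta_2)\in\Omega_{n+1}$. So Lemma~\ref{concave}(i), applied in both variables, gives $c_{n+1}\ge c_n$. The same lemma shows by induction that $\la\xi,\zeta\ra\ge2^n$ for general $\xi\in X_n$. Therefore
\begin{equation}\label{shrink}
0\le s_n-c_n\le2^{-n}(s_0-c_0),\qquad s_n\ge\|\zeta\|^{-2}.
\end{equation}

(b) Fix a maximal torus and a positive system, with fundamental coweights $\varpi_i$ and corresponding maximal parabolic subgroups $P_i$. The orbit $\Omega_n$ contains a pair $([\lambda],[w\lambda])$ with $\lambda$ dominant and $w$ in the Weyl group. Write $2^{-n}\lambda=\sum_ja_j\varpi_j$ and choose $i$ with $a_i$ maximal. By (\ref{shrink}), $a_i$ is bounded below by a positive constant independent of $n$. Since $\la\varpi_j,\varpi_k-w\varpi_k\ra\ge0$ for all $j,k$,
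\[
s_n-c_n=\sum_{j,k}a_ja_k\la\varpi_j,\varpi_k-w\varpi_k\ra\ge\tfrac12a_i^2\,\|\varpi_i-w\varpi_i\|^2 .
\]
The last norm takes finitely many values, so for large $n$ we have $w\varpi_i=\varpi_i$. For such $n$ the projection $G/P(\lambda)\to G/P_i$ takes the same value on both members of every pair in $\Omega_n$. Hence it is constant on $X_n$. By (\ref{2.2}) the image of $X_n$ is an $\bH$-fixed point, so $\bH$ lies in a conjugate of $P_i$.
\end{proof}

\begin{cor}\label{crit}
Let $Y\ne\{0\}$ be an irreducible closed $\bH$-stable subvariety of $\g$ contained in $\Lie(R_u(B))$ for some Borel subgroup $B$. If the general element of $Y$ is separable, then $\bH$ lies in a proper parabolic subgroup of $G$.
\end{cor}
\begin{proof}
Some nilpotent orbit $\Omega$ meets $Y$ densely. By separability $\Omega\cong G/G_y$ for $y\in\Omega$, so $y\mapsto\xi_y$ is a $G$-equivariant morphism on $\Omega$. Let $X$ be the closure of the image of $Y\cap\Omega$, and choose $\zeta$ with $P(\zeta)=B$. By (\ref{2.2}) and Lemma~\ref{concave}(ii), Proposition~\ref{fixed} applies.
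\end{proof}

\subsection{}
The next lemma will allow us to handle inseparable orbit maps.

\begin{lemma}\label{open}
Let $f\colon Y\to Z$ be a morphism of varieties with $Y$ irreducible, and let $z\in f(Y)$. If $\dim Y-\dim f^{-1}(z)\ge\dim T_zZ$, then $f(Y)$ contains a neighbourhood of $z$ in $Z$.
\end{lemma}
\begin{proof}
We have $\dim T_zZ\ge\dim\overline{f(Y)}\ge\dim Y-\dim f^{-1}(z)$, so equality holds throughout. Thus $Z$ is smooth at $z$ and agrees with $\overline{f(Y)}$ near $z$. Moreover, $f$ is equidimensional near $f^{-1}(z)$. It is therefore open there, by Chevalley's criterion \cite[AG~18.4]{Bo}.
\end{proof}

\section{Proof of the main theorem}
\subsection{}\label{3.1}
Let $G$ be as in Theorem~\ref{main} or Theorem~\ref{F4thm}; we may take it to be simply connected. Let $T$ be a maximal torus. The roots have distinct nonzero differentials on $\Lie(T)$, and the nonzero structure constants $N_{\alpha,\beta}$ are prime to $p$. So the subalgebras containing $\Lie(T)$ correspond to the closed subsets of $\Phi$, as over $\mathbb C$; compare \cite[Lemma~2.4]{P}. In particular, the maximal parabolic subalgebras are maximal in $\g$. So are the subalgebras of type ${\rm A}_4{\rm A}_4$ in ${\rm E}_8$ and ${\rm A}_2\widetilde{\rm A}_2$ in ${\rm F}_4$; see \cite{BdS}. Their root lattices have index $5$ and $3$ in $\Z\Phi$, so in the corresponding characteristic they are centralisers of toral elements.

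Suppose $p$ is very good and $M$ is maximal with $\rad(M)\ne0$. Then $N=\nil(M)$ is nonzero, by the elementary \cite[Lemma~2.1]{P}. By Lemma~\ref{borel} we can apply Corollary~\ref{crit} with $Y=N$ and $\bH=\bN_G(N)$. Hence $M\subseteq\Lie(\bH)$ is parabolic. This recovers \cite[Theorem~1.1]{P}.

\subsection{}\label{3.2}
For the rest of this section $G$ has type ${\rm E}_8$ and $p=5$. We keep writing $p$, because the arguments will be reused in (\ref{4.2}). Note that $\dim\g=2(p^3-1)$ and that all proper Levi subgroups of $G$ are standard. Let $\OO$ be the nilpotent orbit of type ${\rm A}_4+{\rm A}_3$ and fix $e\in\OO$. We use the following facts.
\begin{itemize}
\item[(P1)] $\N_p=\overline\OO$, and all elements of $\N_p\setminus\OO$ are separable.
\item[(P2)] There is an optimal cocharacter $\tau$ for $e$ such that, writing $V(i)=V\cap\g(\tau,i)$, we have $e\in\g(2)$ and $\g_e=\g_e(-1)\oplus\Lie(G_e)$. The group $C=C_{G_e}(\tau)^\circ$ is isomorphic to $\SL_2$, and $\g_e(-1)$ is its natural module.
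\item[(P3)] The space $E=\Bbbk e\oplus\g_e(-1)$ satisfies $\fc_\g(E)=E$.
\end{itemize}
The equality $\N_p=\overline\OO$ is proved in \cite{UGA}. The only non-separable nilpotent orbits are $\OO$ and the regular orbit. This and (P2) can be found in \cite[4.2]{P}. Let $R=\rad(\g_e)$. By \cite[Theorem~4.2]{P} and its proof, $\g_e/R\cong H(2;\underline 1)$ and $R\cong(O(2;\underline 1)/\Bbbk1)^*$, with $\g_e(-1)$ corresponding to the span of the two partial derivatives. This span is self-centralising in $H(2;\underline 1)$, and its space of invariants in $R$ is one-dimensional, hence equal to $\Bbbk e$. As $\g_e(-2)=0$, the space $E$ is abelian, and (P3) follows. We shall also use \cite[Theorem~4.2(1)]{P} once:
\begin{itemize}
\item[(P4)] The subalgebra generated by $\g_e(-1)$ and $\g_e(1)$ contains $R$.
\end{itemize}

The group $U=G_e\cap R_u(P(\tau))$ is connected, and (P2) gives $\Lie(U)=\g_e(\ge1)$ and $\Lie(C)=\g_e(0)$. Put $h=({\rm d}\tau)(1)$. Let $T_2$ be the product of $\tau(\Bbbk^\times)$ and a maximal torus of $C$. Set $e_1=e$ and let $e_2,e_3$ be a basis of $T_2$-weight vectors in $\g_e(-1)$. The weights of $e_1,e_2,e_3$ define a homomorphism $\Z^3\to X^*(T_2)$ with kernel $\Z\mathbf 1$, where $\mathbf 1=(1,1,1)$. Since $e^{[p]}=0$ and $\g_e(-p)=0$, we have $E\subseteq\N_p$.

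\subsection{}\label{3.3}
Let $x_i$ and $\del_i$ be the coordinates and partial derivatives of $O(3;\underline 1)$. We grade $W(3;\underline 1)$ by $\Z^3$, giving $x^a\del_i$ the multidegree $a-\epsilon_i$. The sum of the entries of the multidegree is the \emph{degree}. The algebra $S=S(3;\underline 1)^{(1)}$ is spanned by the elements $D_{ij}(f)=\del_i(f)\del_j-\del_j(f)\del_i$. It has dimension $2(p^3-1)$, and
\begin{equation}\label{kerdiv}
\ker(\dv)=S\oplus\Bbbk(x_2x_3)^{p-1}\del_1\oplus\Bbbk(x_1x_3)^{p-1}\del_2\oplus\Bbbk(x_1x_2)^{p-1}\del_3;
\end{equation}
see \cite[\S4.3]{SF}. We write $S[\gamma]$ and $S_n$ for the components of multidegree $\gamma$ and of degree $n$, and $[\,\cdot\,,\cdot\,]_S$ for the bracket of $S$. We abbreviate $[\del_i,D]_S$ to $\del_iD$.

\begin{prop}\label{deform}
The vector space $\g$ can be identified with $S$ in such a way that $e_i=\del_i$, the cocharacter $\tau$ acts on $S[\gamma]$ with weight $\gamma_2+\gamma_3-2\gamma_1$, and
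\begin{equation}\label{bracket}
[D,D']-[D,D']_S\in\bigoplus_{n\ge1}S[\gamma+\gamma'-n\mathbf 1]\qquad(D\in S[\gamma],\ D'\in S[\gamma']).
\end{equation}
\end{prop}
\begin{proof}
Put $F_{-2}=0$ and $F_n=\{x\in\g\mid[E,x]\subseteq F_{n-1}\}$ for $n\ge-1$. Then $F_{-1}=E$ by (P3), and $F_n=\g$ for large $n$. Induction on $m+n$ gives $[F_m,F_n]\subseteq F_{m+n}$. In the graded algebra $\cS=\bigoplus_n F_n/F_{n-1}$ the centraliser of $E$ equals $E$, and $(\ad e_i)^p=0$. So we have the usual embedding $\cS\hookrightarrow W(3;\underline 1)$, which identifies $e_i$ with $\del_i$ and sends $v\in\cS_n$ to
\[
\sum_{|a|=n+1,\ a_i<p}\frac{x^a}{a!}\,(\ad e_1)^{a_1}(\ad e_2)^{a_2}(\ad e_3)^{a_3}(v).
\]
It is $T_2$-equivariant if $x_i$ is given the weight opposite to that of $e_i$. A multidegree is determined by its degree and its $T_2$-weight, so $\cS$ is $\Z^3$-graded.

Suppose $\dv(\cS)\ne0$. This space is stable under the $\del_i$, so it contains $1$. Then $F_0$ contains an element of $T_2$-weight zero whose trace on $E$ is nonzero. Such an element normalises $\Bbbk e$ and so lies in $\Bbbk h+\g_e(0)$. But both summands act on $E$ with trace zero. Hence $\cS\subseteq\ker(\dv)$.

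The last three summands in (\ref{kerdiv}) are the components of $W(3;\underline 1)$ of multidegrees $(p-1)\mathbf 1-p\epsilon_i$. Suppose $\cS$ contains one of them. The set of $T_2$-weights of $\g$ is symmetric, so some multidegree $p\epsilon_i+n\mathbf 1$ occurs in $W(3;\underline 1)$. This is impossible, because the entries of such a multidegree lie between $-1$ and $p-1$ and at most one of them equals $-1$. So $\cS\subseteq S$, and the dimensions agree.

Finally, choose a $T_2$-stable complement to $F_{n-1}$ in $F_n$ for each $n$ and identify it with $S_n$. The difference in (\ref{bracket}) has the $T_2$-weight of $\gamma+\gamma'$ and involves only smaller degrees, which proves (\ref{bracket}).
\end{proof}

We fix such an identification. Note that $h\in S[(0,0,0)]$. The \emph{leading term} of an element is its nonzero component of highest degree. Replacing a subspace by the span of its leading terms preserves dimension. It also turns homogeneous linear equations in the operators $\ad e_i$ into the same equations in the $\del_i$.

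\subsection{}\label{3.4}
For a nonempty $I\subseteq\{1,2,3\}$ let $S^I_j$ be the sum of the $S[\gamma]$ with $\sum_{i\in I}\gamma_i=j$. This is zero for $j<-1$. Define
\[
A_I=S^I_{-1},\qquad \m_I=S^I_{-1}\oplus S^I_0 ,
\]
and write $A_s,\m_s$ when $I=\{1,\dots,s\}$. By (\ref{bracket}), $\m_I$ is a subalgebra of $\g$ containing $E$ and $h$, and $A_I$ is an abelian ideal of it. The quotient $\m_I/A_I$ and its action on $A_I$ can be computed in $S$. For $|I|\ge2$ the two brackets agree on all of $\m_I$. This gives the following descriptions.
\begin{itemize}
\item $A_1$ is spanned by the $x_2^ax_3^b\del_1$ with $(a,b)\ne(p-1,p-1)$, and $\m_1/A_1\cong W(2;\underline 1)$. So $\dim\m_1=3p^2-1$.
\item $A_2$ is spanned by the $x_3^b\del_1$ and $x_3^b\del_2$, and $S_0^{\{1,2\}}\cong(\fsl_2\otimes O(1;\underline 1))\rtimes W(1;\underline 1)$. So $\dim\m_2=6p$.
\item $A_3=E$ and $\m_3=E\oplus S_0\cong\fsl_3\ltimes\Bbbk^3$.
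\end{itemize}
If $y\in A_I$, then $y^{[p]}$ commutes with $E$ and $h$. So (P3) shows that $A_I\subseteq\N_p$. Next,
\begin{equation}\label{norm}
\m_I=\{x\in\g\mid[e_i,x]\in A_I\text{ for all }i\in I\}.
\end{equation}
Indeed, let $x$ belong to the right-hand side, and let $D\in S^I_j$ be its nonzero component with $j$ maximal. If $j\ge1$, then $\del_iD=0$ for all $i\in I$. So the coefficients of $D$ do not involve the $x_i$ with $i\in I$, which is incompatible with $j\ge1$.

In particular $\g_e\subseteq\m_1$, and so $\g_e=\cH\oplus A_1$, where $\cH=H(2;\underline 1)$ is the space of divergence-free vector fields in $x_2,x_3$. Thus $\dim\g_e=2p^2$ and $\dim U=2p^2-5$. The algebra $\g_e/A_1\cong\cH$ is semisimple and acts faithfully on $A_1$. Hence $A_1=\rad(\g_e)$, and $\m_1=\n_\g(A_1)$ is Premet's subalgebra $\mathfrak w$. Passing to leading terms, we also obtain
\begin{equation}\label{cent}
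\g_{e_1}\cap\g_{e_2}=A_2\oplus\Bbbk e_3 .
\end{equation}

\subsection{}\label{3.5}
We turn to maximality. It is convenient to work with $\m_{\{2,3\}}$, which will turn out to be conjugate to $\m_2$.

\begin{prop}\label{maximal}
The subalgebras $\m_3$, $\m_1$ and $\m_{\{2,3\}}$ are maximal in $\g$.
\end{prop}
\begin{proof}
Let $L$ be a subalgebra strictly containing $\m_I$, and let $\cL$ be the span of its leading terms. Then $\cL$ is a subalgebra of $S$, graded by degree, and $\cL\supsetneq\m_I$.

(a) Let $I=\{1,2,3\}$. Applying the $\del_i$ we find that $\cL\cap S_1\ne0$. The $S_0$-module $S_1$ has dimension $15$ and highest weight $(2,1)$ up to duality, so it is irreducible for $p\ge3$; see \cite{Lu}. Hence $S_1\subseteq\cL$. The elements $x_2x_3\del_2-x_1x_3\del_1$ and $x_2x_3\del_3-x_1x_2\del_1$ of $S_1$ send $x_2^ax_3^b\del_1$ to
\[
(a+1)x_2^ax_3^{b+1}\del_1\qquad\text{and}\qquad(b+1)x_2^{a+1}x_3^b\del_1,
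\]
respectively. So $x_2^{p-1}x_3^b\del_1\in\cL$ for $b\le p-2$, and the same holds with the indices permuted. With $q=(x_1x_2x_3)^{p-1}$ we get
\[
D_{12}(q)=[x_2^{p-1}x_3\del_1,\,x_1^{p-1}x_3^{p-2}\del_2]_S\in\cL ,
\]
and similarly all $D_{ij}(q)$ lie in $\cL$. Applying the $\del_k$ gives $\cL=S$. Therefore $L=\g$.

(b) Let $|I|\le2$. It suffices to find an element of $L\cap S_0$ outside $\m_I$. Indeed, $\m_I\cap S_0$ is a maximal subalgebra of $S_0\cong\fsl_3$, so this gives $L\supseteq\m_3+\m_I\supsetneq\m_3$, and (a) applies.

Choose a homogeneous $D\in\cL\setminus\m_I$ of least degree. After subtracting an element of $\m_I$ we have $D\in\bigoplus_{j\ge1}S^I_j$. Since $\del_kD\in\m_I$ for all $k$, it follows that $D\in S^I_1$ and that $\del_kD=0$ for $k\notin I$. So either $D\in S_0$, or $D=\sum_{i\in I}q_i\del_i$ for some quadratic forms $q_i$ in the variables indexed by $I$. In the first case $D\in L$, because $E\subseteq L$, and we are done. The second case cannot occur for $I=\{1\}$, as $\dv D=0$.

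(c) There remains the second case with $I=\{2,3\}$. Here we use $p=5$. We have $D\in\g_e(1)$ and $D+D_0\in L$ for some $D_0\in S_0$. The eigenvalues of $\ad h$ on $S_0$ are $0$ and $\pm3$, while $[h,D]=D$. So $D\in L$. Now $\g_e(1)$ is the space of Hamiltonian fields of binary cubics, which is irreducible under $\g_e(0)\subseteq\m_I$. Thus $L$ contains $\g_e(\pm1)$, and by (P4) it contains $A_1$. The element $x_2\del_1\in A_1\cap S_0$ does not lie in $\m_I$, and the proof is complete.
\end{proof}

\subsection{}\label{3.6}
We next describe the abelian subalgebras of $\g_e$ which lie in $\N_p$ but not in $\p(e)$. Put $y_0=x_3^{p-1}\del_2\in A_2(p-2)$ and
\begin{align*}
Z&=\{y\in e_2+\g_e(\ge0)\mid y^{[p]}=0\},\\
Z'&=\{(y,z)\in Z\times(e_3+\g_e(\ge0))\mid z^{[p]}=[y,z]=0\}.
\end{align*}
The group $U$ acts on both varieties.

\begin{lemma}\label{conj}
We have $Z=U\cdot(e_2+\Bbbk y_0)$ and $Z'=U\cdot(e_2,e_3)$.
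\end{lemma}
\begin{proof}
The action $t\mapsto t\Ad\tau(t)$ of $\Bbbk^\times$ contracts $Z$ to $e_2$ and $Z'$ to $(e_2,e_3)$, and it preserves the right-hand sides. So it is enough to show that these contain neighbourhoods of the base points. We use Lemma~\ref{open}.

(a) Let $K$ be the reduced stabiliser of $e_2$ in $U$. We claim that $e\notin\Lie(K)$. We have $\p(e)\cap E=\Bbbk e$. The condition $\dim(\p(a)\cap E)\le1$ is open on $\OO$, and $\OO$ is open in $\N_p$. So for some $t\ne0$ the element $a=e+te_2$ lies in $\OO$ and satisfies $\p(a)\cap E=\Bbbk a$. Since $K\subseteq G_a$, we have $\Lie(K)\subseteq\p(a)$, and the claim follows.

By (\ref{cent}), the centraliser of $e_2$ in $\g_e(\ge1)$ has dimension $2p-2$. It contains $e$, so $\dim K\le2p-3$. By (P3), the reduced stabiliser of $(e_2,e_3)$ in $U$ has Lie algebra contained in $\Bbbk e\cap\Lie(K)=0$. Hence this stabiliser is finite.

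(b) Define $f\colon U\times\Bbbk\to Z$ by $f(u,c)=u\cdot(e_2+cy_0)$. The $U$-stable space $[\g_e,\g_e]$ contains $e_2$. It does not contain $y_0$, since every commutator in $\cH$ has the form $D_{23}(g)$ and $x_3^{p-1}\del_2$ does not. So $f^{-1}(e_2)=K\times\{0\}$, and
\[
\dim(U\times\Bbbk)-\dim f^{-1}(e_2)\ge(2p^2-4)-(2p-3)=2p^2-2p-1 .
\]
By Jacobson's formula, $T_{e_2}Z$ lies in the kernel of $(\ad e_2)^{p-1}$ on $\g_e(\ge0)$. The space $\g_e(\ge0)$ has dimension $2p^2-2$. Its image under $\del_2^{p-1}$ contains the $2p-1$ elements $\del_3$, $x_3^b\del_1$, $x_3^b\del_2$ with $0\le b\le p-2$. Passing to leading terms, we get $\dim T_{e_2}Z\le2p^2-2p-1$, as required.

(c) A tangent vector to $Z'$ at $(e_2,e_3)$ is a pair $(v,w)$ of elements of $\g_e(\ge0)$ with $[e_2,w]=[e_3,v]$ and $(\ad e_2)^{p-1}v=(\ad e_3)^{p-1}w=0$. So the dimension of the tangent space is at most that of the space of solutions in $\g_e(\ge0)^2$ of
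\[
\del_2w=\del_3v,\qquad\del_2^{p-1}v=\del_3^{p-1}w=0 .
\]
The coefficients of $v$ and $w$ involve only $x_2,x_3$, and these equations say that the vector-valued form $v\,{\rm d}x_2+w\,{\rm d}x_3$ is exact. Thus $(v,w)=(\del_2D,\del_3D)$ for some $D\in W(3;\underline 1)$ with coefficients in $x_2,x_3$. We may take $D$ to involve only positive $\tau$-weights. Then $\dv D$ is a constant of positive weight, hence zero. So $D$ lies in $\g_e(\ge1)\oplus\Bbbk(x_2x_3)^{p-1}\del_1$. As $D=\del_1$ gives the zero solution, we obtain $\dim T_{(e_2,e_3)}Z'\le\dim U$. By (a), Lemma~\ref{open} applies to the orbit map $U\to Z'$.
\end{proof}

\begin{cor}\label{outside}
Let $A\subseteq\N_p$ be an abelian subalgebra with $e\in A$ and $A\not\subseteq\p(e)$. Then $\n_\g(A)$ lies in a conjugate of $\m_2$ or $\m_3$.
\end{cor}
\begin{proof}
The projection of $A\subseteq\g_e$ to $\g_e(-1)$ is nonzero. If it is surjective, then by Lemma~\ref{conj} we may assume that $E\subseteq A$. Then $A=E$ by (P3), and $\n_\g(A)=\m_3$.

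Otherwise, conjugating by $C$ and then by $U$, we may assume that the projection equals $\Bbbk e_2$ and that $A$ contains $y=e_2+cy_0$ for some $c\in\Bbbk$. The space $V=\g_e\cap\g_y\cap(\Bbbk e_2+\p(e))$ contains $A$ and $A_2$. For any element of $V$, the component of lowest $\tau$-weight commutes with $e_1$ and $e_2$, so it lies in $A_2$ by (\ref{cent}). Hence $\dim V\le\dim A_2$, and $A\subseteq V=A_2$. It follows that $\n_\g(A)$ lies in
\[
V'=\{x\in\g\mid[e,x]\in A_2,\ [y,x]\in A_2\}\supseteq\m_2 .
\]
By (\ref{norm}), the components of lowest $\tau$-weight of the elements of $V'$ lie in $\m_2$. So $V'=\m_2$.
\end{proof}

\subsection{}\label{3.7}
For $a\in\OO$ put $R(a)=\rad(\g_a)$, so that $R(e)=A_1$. As $e$ is not separable, the following statement needs proof.

\begin{lemma}\label{bundle}
The spaces $R(a)$ form a $G$-equivariant subbundle of $\OO\times\g$.
\end{lemma}
\begin{proof}
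Since $\OO\cong G/\bC_G(e)$, we must show that $\bC_G(e)$ stabilises $A_1$. This group scheme acts on the closed subscheme of the Grassmannian of $\g_e$ parametrising abelian subalgebras, and its $\Bbbk$-points fix $A_1$. So it suffices to show that $A_1$ is an isolated reduced point of that scheme, that is, that the tangent space at $A_1$ is zero.

Identify $f\del_1\in A_1$ with $f$. A tangent vector is a linear map $\varphi\colon A_1\to\g_e/A_1=\cH$ with $\varphi(f)(g)=\varphi(g)(f)$ for all $f,g\in A_1$. Then $\varphi(f)=\sum_{i=2,3}\varphi(x_i)(f)\,\del_i$, and hence $\varphi(x_ix_j)=x_i\varphi(x_j)+x_j\varphi(x_i)$ for $i,j\in\{2,3\}$. Taking divergences gives $2\varphi(x_i)(x_j)=0$. So $\varphi(x_2)=\varphi(x_3)=0$, and $\varphi=0$.
\end{proof}

\subsection{}\label{3.8}
Let $M$ be a maximal subalgebra of $\g$ with $\rad(M)\ne0$, and suppose $M$ is not parabolic. Then $M$ is restricted and lies in no proper parabolic subalgebra.

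Suppose first that $\z(M)\ne0$. Then $M=\g_z$ for some nonzero $z$ with $z^{[p]}\in\{0,z\}$. If $z^{[p]}=0$, then by (P1) either $\g_z=\Lie(G_z)\subseteq\p(z)$, or $\g_z$ is conjugate to $\g_e\subsetneq\m_1$. Both are impossible. So $z$ is toral, and we may assume that $z\in\Lie(T)$. The root system $\Psi$ of $M$ is a maximal closed subsystem of full rank, and $\Z\Phi/\Z\Psi$ maps onto $\mathbb F_p$. By \cite{BdS}, $\Psi$ is obtained from the extended Dynkin diagram by deleting the unique node with label $p$. This is case (i) of Theorem~\ref{main}.

Now let $\z(M)=0$. The $p$-th power of an element of an abelian ideal of $M$ is central in $M$, so all abelian ideals of $M$ lie in $\N_p$. In particular $N=\nil(M)\ne0$. Put
\[
A=\z(N),\qquad \fc=\fc_\g(N),\qquad\bH=\bN_G(N).
\]
Then $0\ne A\subseteq\N_p$ and $\fc\subseteq\Lie(\bH)=M$. Both $A$ and $\fc$ are $\bH$-stable.

If $A\not\subseteq\p(a)$ for some $a\in A\cap\OO$, then $M$ is conjugate to $\m_2$ or $\m_3$ by Corollary~\ref{outside}. If $A\subseteq R(a)$ for some $a\in A\cap\OO$, then $M$ is conjugate to $\m_1$ by (\ref{norm}). So we assume, aiming at a contradiction, that
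\begin{equation}\label{assume}
A\subseteq\p(a)\quad\text{and}\quad A\not\subseteq R(a)\qquad\text{for all }a\in A\cap\OO .
\end{equation}

\subsection{}\label{3.9}
If $a\in A\setminus\OO$ is nonzero, then $A\subseteq\g_a\subseteq\p(a)$ by (P1). So in any event $A$ lies in a proper parabolic subalgebra. Applying Lemma~\ref{borel} to its Levi quotient, we find a Borel subgroup $B$ of $G$ with $A\subseteq\Lie(R_u(B))$. We shall produce an irreducible closed $\bH$-stable subvariety $Y\ne\{0\}$ of $A$ whose general element is not in $\OO$. Then (P1) and Corollary~\ref{crit} place $M$ in a proper parabolic subalgebra, which is the desired contradiction.

If $A\cap\OO=\emptyset$, take $Y=A$. Otherwise $A\cap\OO$ is open and dense in $A$, and for $a\in A\cap\OO$ we set
\[
V_a=[A,R(a)]\cap\fc .
\]
Since $\g_a/R(a)$ acts faithfully on $R(a)$, (\ref{assume}) gives $[A,R(a)]\ne0$. The subalgebras $N$ and $\fc$ centralise $A$, so they lie in $\g_a$ and normalise $[A,R(a)]$. Hence $V_a$ is an ideal of $\fc$, and it is nonzero by Engel's theorem.

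We have $R(e)=\Bbbk e\oplus A_1(\ge3)$, and $A$ lies in $\p(a)\cap\g_a$. Therefore $V_a\subseteq\g(\xi_a,\ge3)$, and in particular $V_a$ is nil. The optimality of $\tau$ implies that $m(x,\xi_a)\le2$ for all $x\in\OO$. So $V_a\cap\OO=\emptyset$.

By Lemma~\ref{bundle} and (\ref{2.2}), the spaces $R(a)$ form an $\bH$-equivariant vector bundle over $A\cap\OO$. The space $V_a$ is obtained by taking the image of $A\otimes R(a)\to\g$ and then the kernel of the map from this image to ${\rm Hom}(N,\g)$. Restricting in turn to the open sets where these two equivariant maps have maximal rank, we get a dense open $\bH$-stable subset $A^\circ\subseteq A\cap\OO$ over which the $V_a$ form an $\bH$-equivariant subbundle. Its total space is an irreducible variety. So the closure $Y$ of $\bigcup_{a\in A^\circ}V_a$ is irreducible and $\bH$-stable, and its general element is not in $\OO$.

It remains to see that $Y\subseteq A$. The linear span of $Y$ is $\bH$-stable and lies in $\fc$, so it is an ideal of $M$. It is nil, being a sum of nil ideals of $\fc$. Hence it lies in $N\cap\fc=A$. This rules out (\ref{assume}).

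We have shown that every maximal subalgebra with nonzero radical is listed in Theorem~\ref{main}. By Proposition~\ref{maximal} this applies to $\m_{\{2,3\}}$, which has dimension $30$ and must therefore be conjugate to $\m_2$. Together with (\ref{3.1}) and Proposition~\ref{maximal}, this shows that all the listed subalgebras are maximal. Theorem~\ref{main} is proved.

\section{Further results and remarks}
\subsection{The Borel--Tits theorem for non-torsion primes}\label{4.1}
The torsion primes of a semisimple group are the prime divisors of the order of its fundamental group, together with the following primes for its simple factors: $2$ in types ${\rm B}_n$ $(n\ge3)$, ${\rm D}_n$ $(n\ge4)$ and ${\rm G}_2$; $2,3$ in types ${\rm F}_4,{\rm E}_6,{\rm E}_7$; and $2,3,5$ in type ${\rm E}_8$.

\begin{proof}[Proof of Theorem~\ref{BTthm}]
If $p$ is a torsion prime, then by \cite{LMT} some nil subalgebra lies in no Borel subalgebra, so (ii) fails. Now assume (i). The simply connected cover of $G$ is \'etale, so we may take $G$ simply connected. Put $\bH=\bN_G(\fu)$.

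(a) Suppose $G$ is simple and $\fu\ne0$. We show that $\bH$ lies in a proper parabolic subgroup. For very good $p$ this follows from Lemma~\ref{borel} and Corollary~\ref{crit} with $Y=\fu$. Otherwise $G$ is $\SL(V)$ or ${\rm Sp}(V)$, or else $p=3$ and $G$ is the automorphism group of an octonion algebra $V$. By Engel's theorem, $V_0=V^{\fu}\cap\fu V$ is a nonzero proper subspace of $V$, and it is $\bH$-stable. In the last two cases it is totally isotropic, because $\fu V=(V^\fu)^\perp$. This settles $\SL(V)$ and ${\rm Sp}(V)$.

In the octonion case, $V_0$ is the radical of the norm form on the unital subalgebra $V^\fu$. So it is an ideal of $V^\fu$ all of whose elements have square zero, and hence it is a nilpotent algebra. Its last nonzero power $V_1$ is $\bH$-stable and satisfies $V_1V_1=0$. Such a subspace has dimension $1$ or $2$, and its reduced stabiliser is a maximal parabolic subgroup. As $p\ne2$, no root vector outside the corresponding parabolic subalgebra preserves $V_1$. So the stabiliser is smooth, and it contains $\bH$.

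(b) In general, let $P$ be minimal among the parabolic subgroups containing $\bH$. Then $\fu\subseteq\Lie(P)$. Put $L=P/R_u(P)$. The derived group of $L$ is a direct product of simply connected simple groups $L_i$ for which $p$ is not a torsion prime, and the image of $\fu$ lies in $\bigoplus_i\Lie(L_i)$. Suppose its projection $\fu_i$ to some $\Lie(L_i)$ is nonzero. The group $L$ is a central quotient of $L_i\times L^i$, where $L^i$ is generated by $Z(L)^\circ$ and the other factors. So $\bN_L(\fu_i)$ is the image of $\bN_{L_i}(\fu_i)\times L^i$, and by (a) it lies in a proper parabolic subgroup of $L$. Since it contains the image of $\bH$, this contradicts the choice of $P$. Hence $\fu\subseteq\Lie(R_u(P))$.
\end{proof}

\subsection{Type ${\rm F}_4$ in characteristic $3$}\label{4.2}
Here again $\dim\g=2(p^3-1)$, the algebra $\g$ is simple with a non-degenerate invariant form $(\,\cdot\,,\cdot\,)$, and all proper Levi subgroups are standard. Let $\OO$ be the orbit of type $\widetilde{\rm A}_2+{\rm A}_1$. By \cite{UGA} we have $\N_p=\overline\OO$. Comparing the adjoint Jordan blocks in \cite{St} with the centraliser dimensions in \cite[Ch.~22]{LS} shows that (P1) holds, and that $\dim\g_e=18$ and $\dim G_e=16$ for $e\in\OO$.

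\begin{lemma}
Properties {\rm (P2)} and {\rm (P3)} hold for $\OO$.
\end{lemma}
\begin{proof}
(a) The subsystem ${\rm A}_2\widetilde{\rm A}_2$ gives a $\Z/3\Z$-grading $\g=\g_{\bar0}\oplus V\oplus V^*$. Here $V=W^*\otimes{\rm Sym}^2W$ as a module for $\SL(W)\times\SL(W)$, with $\dim W=3$. Fix dual bases $w_i,w_i^*$ and write $|abc|$ for the determinant of three vectors. As $W^*$ and ${\rm Sym}^2W$ are tilting modules, the space of invariant trilinear forms on $V$ has the same dimension as in characteristic $0$, namely $1$. So $(x,[y,z])$ is a multiple of
\[
\Theta(\phi\otimes ab,\psi\otimes cd,\chi\otimes fg)=|\phi\psi\chi|\big(|acf||bdg|+|acg||bdf|+|adf||bcg|+|adg||bcf|\big).
\]
Put $e_j=\sum_iw_i^*\otimes w_iw_j$ and let $E$ be the span of $e_1,e_2,e_3$. Under the diagonal $\SL(W)$ we have $V=E\oplus V'$, where $E\cong W$ and the kernel $V'$ of the contraction is irreducible of dimension $15$. Now $\Theta$ is alternating, and $\Theta(e_1,e_2,e_3)=6+2+2+2=0$. So $[E,E]\subseteq V^*$ is orthogonal to $E$. Being a submodule of dimension at most $3$, it is orthogonal to $V'$ too. Hence $[E,E]=0$.

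(b) The element $e=e_1$ is a sum of three root vectors whose roots form a basis of a Levi subsystem of type ${\rm A}_1\widetilde{\rm A}_2$. So $e\in\OO$. The sum of the positive coroots of this subsystem is the cocharacter $\tau(t)={\rm diag}(t^2,t^{-1},t^{-1})$ of the diagonal $\SL(W)$, and it is optimal for $e$; see \cite{CP}. Thus $\Lie(G_e)\subseteq\g(\ge0)$. Since $e_2,e_3\in\g_e(-1)$, counting dimensions gives $\g_e=\Bbbk e_2\oplus\Bbbk e_3\oplus\Lie(G_e)$.

The spaces $\g(0),\g(1),\g(2)$ have dimensions $8,8,5$. As $\dim G_e=8+8$, the $P(\tau)$-orbit of $e$ is dense in $\g(\ge2)$. Hence $\dim C=8-5=3$, and $C=\SL(\Bbbk w_2\oplus\Bbbk w_3)$. This proves (P2).

(c) The space $\fc_\g(E)\subseteq\g_e$ is an $\SL(W)$-module whose $\tau$-weights are all $\ge-1$. The irreducible module of highest weight $(a,b)$ has least $\tau$-weight $-a-2b$, so every composition factor is $W$ or trivial. Since $\dim\g_e(-1)=2$, the factor $W$ occurs once. Since $\g_e(0)=\Lie(C)$ acts faithfully on $E$, there are no trivial factors. This proves (P3).
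\end{proof}

\begin{proof}[Proof of Theorem~\ref{F4thm}]
All arguments of Section~3 now apply, except for part (c) of the proof of Proposition~\ref{maximal} and the resulting maximality of $\m_2$. So $\m_1$ and $\m_3$ are maximal, and every maximal subalgebra with nonzero radical is parabolic, or of type ${\rm A}_2\widetilde{\rm A}_2$, or conjugate to some $\m_s$. It remains to show that $\m_2$ is not maximal.

Write $S^j=S^{\{1,2\}}_j$ and $Q^j=\{D\in S^j\mid D(x_3)=0\}$. Then $\bigoplus_jQ^j$ is a subalgebra of $S$ normalised by $S^0$. As $p=3$, we have $Q^3=0$, and $Q^2$ is spanned by the $x_3^bD_{12}(x_1^2x_2^2)$. By (\ref{bracket}), the two brackets on $S^i\times S^j$ differ by terms in $S^{i+j-2}\oplus S^{i+j-4}\oplus\cdots$. Put
\[
L_1=A_2\oplus Q^1,\qquad L_2=S^0+[L_1,L_1]\subseteq S^0\oplus Q^2 .
\]
Then $[S^0,L_1]+[L_2,A_2]\subseteq L_1$ and $[L_2,L_1]\subseteq A_2\oplus S^1$. So the bracket of $\g$ induces an $S^0$-equivariant pairing
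\[
(L_2/S^0)\times Q^1\longrightarrow S^1/Q^1 .
\]
The element $x_1\del_1-x_2\del_2\in S^0$ acts invertibly on $S^1/Q^1$, which embeds in the span of the $x_1x_3^b$ and $x_2x_3^b$ via $D\mapsto D(x_3)$. On the other hand, it annihilates $Q^2$, $x_1^2\del_2$ and $x_2^2\del_1$. So the pairing vanishes on $x_1^2\del_2$ and $x_2^2\del_1$, and likewise on $x_3x_1^2\del_2$ and $x_3x_2^2\del_1$. The space $Q^1$ is spanned by these four elements together with the $[x_3^bx_2\del_1,x_1^2\del_2]_S$ and $[x_3^bx_1\del_2,x_2^2\del_1]_S$. By equivariance the pairing is zero, that is, $[L_2,L_1]\subseteq L_1$. The Jacobi identity now shows that $L_1\oplus L_2$ is a subalgebra, and it lies strictly between $\m_2$ and $\g$.
\end{proof}

\subsection{The remaining bad primes}\label{4.3}
For odd $p$ and simple $\g$, the cases not covered above are ${\rm E}_7$ and ${\rm E}_8$ with $p=3$. We do not obtain a classification there, nor for bad $p=2$. Several non-parabolic examples in these characteristics are constructed in \cite{Pu}. The following reduction holds in all cases, and shows that non-separable orbits are the only obstruction.

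\begin{prop}
Let $G$ be semisimple, let $p$ be arbitrary, and let $A\ne0$ be an abelian nil subalgebra of $\g$. If all elements of $\overline{G\cdot A}$ are separable, then $\bN_G(A)$ lies in a proper parabolic subgroup of $G$.
\end{prop}
\begin{proof}
Let $P(\lambda)$ be minimal subject to $A\subseteq\Lie(P(\lambda))$, and put $L=C_G(\lambda)$. The projection $\bar A$ of $A$ to $\Lie(L)$ lies in $\overline{G\cdot A}$. Suppose $0\ne b\in\bar A$. Then $\bC_L(b)$ is smooth, being the fixed point scheme of the torus $\lambda(\Bbbk^\times)$ in the smooth group $\bC_G(b)$. So $\bar A\subseteq\Lie(L_b)$. By Kempf's theorem $L_b$ lies in a proper parabolic subgroup of $L$, contrary to the choice of $\lambda$. Hence $A\subseteq\Lie(R_u(P(\lambda)))$, and Corollary~\ref{crit} applies with $Y=A$.
\end{proof}

\end{document}
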